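# The exact growth rate of Sobolev norms for the quadratic Szegő equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every solution of the quadratic Szegő equation in $H^s$, $s>1/2$, we prove that $|t|^{-1}\log\|u(t)\|_{H^s}$ has a limit, and we compute it from the conservation laws. We deduce that exponentially growing solutions are dense, that every rational solution is bounded or grows exponentially, and that generic solutions are recurrent, unbounded and subexponential. We also prove that Thirouin's exponential upper bound is optimal in the remaining range $0<s<1/2$.

## 1. Introduction

Let $L^2_+$ be the Hardy space of the circle, $\Pi$ the orthogonal projector onto it, and $S$ multiplication by $z$. We write $(f|g)=\int f\bar g$, $\|f\|=\|f\|_{L^2}$ and $\|f\|_{H^s}^2=\sum(1+n)^{2s}|\hat f(n)|^2$. The projector onto frequencies $\ge N$ is $\Pi_{\ge N}$. We study

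$$i\partial_tu=2J\,\Pi(|u|^2)+\bar Ju^2,\qquad J=\int_{\mathbb T}|u|^2u,\qquad u(0)=u_0.\tag{1}$$

The quantities $Q=\|u\|^2$, $M=\sum n|\hat u(n)|^2$ and $|J|$ are conserved. If $J=0$, the solution is stationary.

Put $\mathsf Hf=\Pi(u\bar f)$, $\mathsf K=S^*\mathsf H=\mathsf HS$ and $w=\Pi(|u|^2)$. For $u\in H^{1/2}_+$, the operator $\mathsf K^2$ is nonnegative with trace $M$. Let $\Sigma$ be its spectrum. For $\kappa\in\Sigma$, let $P_\kappa$ be the orthogonal projector onto $\ker(\mathsf K^2-\kappa)$, and set

$$\ell_\kappa=(\kappa+2Q)\|P_\kappa u\|^2-\|P_\kappa w\|^2 .$$

We call $\kappa\in\Sigma$ **resonant** if $\kappa>0$ and $\ell_\kappa=0$. We call $u$ resonant if it has a resonant eigenvalue.

### Known results

The main theorem of Thirouin [T1] gives a global flow on $BMO_+$ that preserves $H^s$. It satisfies

$$\|u(t)-\tilde u(t)\|\le e^{C|t|}\|u_0-\tilde u_0\|,\tag{2}$$

where $C$ depends only on a bound for the $BMO$ norms of the data. The theorem also states that $H^s$ norms grow at most exponentially. For $s>1/2$ this growth is attained by certain rational data with $\operatorname{rank}\mathsf K=1$. Optimality for $0<s<1/2$ is not obtained there.

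In [T2], Thirouin proved that the $\ell_\kappa$ are conserved and that a rational solution which is unbounded in some $H^s$ must be resonant. He also classified the unbounded solutions with $\operatorname{rank}\mathsf H=\operatorname{rank}\mathsf K=2$. The substitution $z\mapsto z^N$ gives further examples. He asked for a classification in higher rank, whether polynomial or intermittent growth can occur, and what the generic behaviour is. To my knowledge these are the best previous results on growth for (1).

For related equations, special exponentially growing families are constructed in [X], [BE] and [C]. For the cubic Szegő equation, Gérard and Grellier [GG] proved generic recurrence and generic superpolynomial growth along a sequence of times.

### New results

Assume $J\ne0$, and define

$$\ell(\lambda)=\sum_{\kappa\in\Sigma}\frac{\ell_\kappa}{\lambda-\kappa},\qquad \Delta(\lambda)=(\ell(\lambda)-2Q)^2-4\lambda\,\ell(\lambda),$$

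$$E=(-\infty,0]\cup\{\lambda>0:\ 0\le\Delta(\lambda)\le+\infty\},\qquad \Omega=\mathbb C\setminus E.$$

We shall see that there is a unique harmonic function $\gamma$ on $\Omega$ such that $\gamma-|J|\operatorname{Re}\sqrt\lambda$ is bounded and $\gamma$ tends to $0$ at all but countably many points of $E$. It is strictly positive on $\Omega$; it is the Martin function of $\Omega$ with pole at infinity.

**Theorem 1.** *Let $s>1/2$, and let $u_0\in H^s_+$ satisfy $J\neq0$. Every resonant eigenvalue lies in $\Omega$. Put $\Gamma=\sup\{\gamma(\kappa):\kappa\text{ resonant}\}$, with $\Gamma=0$ if there is none. Then*

$$\lim_{t\to\pm\infty}\frac{\log\|u(t)\|_{H^s}}{|t|}=(2s-1)\Gamma,\qquad \Gamma\le|J|\,\|\mathsf K\|.$$

*In particular, the solution grows exponentially if and only if $u_0$ is resonant. If $u_0$ is not resonant, the orbit is precompact in $H^{1/2}$. If in addition $u_0$ is rational, the orbit is precompact in $C^\infty$.*

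Thus rational solutions never have polynomial or intermittent growth. For the examples of [T1], $\ell=Q^2/\lambda$ and $E=(-\infty,Q/4]$, and we recover the rate $\Gamma=Q^{3/2}\sqrt{M-Q/4}$.

**Theorem 2.** *Let $X=C^\infty_+$, or $X=H^{s_0}_+$ with $s_0>1/2$.*

*(a) The polynomials whose solutions grow exponentially in every $H^s$, $s>1/2$, as $t\to\pm\infty$, are dense in $X$.*

*(b) Let $\varphi:[0,\infty)\to[1,\infty)$ satisfy $\log\varphi(t)=o(t)$. For $u_0$ in a dense $G_\delta$ subset of $X$, and for every $s>1/2$ with $X\subset H^s$,*

$$\|u(t)\|_{H^s}=e^{o(|t|)},\qquad \limsup_{t\to\pm\infty}\frac{\|u(t)\|_{H^s}}{\varphi(|t|)}=\infty,\qquad \liminf_{t\to\pm\infty}\operatorname{dist}_X(u(t),u_0)=0 .$$

So the dichotomy "bounded or exponential", about which [T1] asks, holds for all rational data and fails for generic smooth data.

**Theorem 3.** *For every $s\in(0,1/2)$ there is $u_0\in BMO_+\cap H^s$ such that, for all $s'\in(0,s]$,*

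$$\limsup_{t\to\pm\infty}\frac{\log\|u(t)\|_{H^{s'}}}{|t|}\ge(1-2s)s'>0 .$$

Several ideas are borrowed. The evolution equations (4) are from [T2]. The time-independent part of Lemma 4 is the theory of Adamyan–Arov–Krein and [GG]. The matrix $L$ below is of the type used for Gaudin and Neumann systems, and the link between Lyapunov exponents and Martin functions is familiar for Schrödinger operators (see [EL]). Lemma 9 is a Combes–Thomas argument. The Baire scheme follows [Ha] and [GG].

## 2. The eigenspaces of $\mathsf K^2$

In Sections 2–5, $u$ is as in Theorem 1. Put $b=(u|1)$. The operators $\mathsf H,\mathsf K$ are antilinear, with $(\mathsf Hf|g)=(\mathsf Hg|f)$ and likewise for $\mathsf K$. We have

$$\mathsf Hf=(u|f)+z\mathsf Kf,\quad \mathsf H^2=\mathsf K^2+(\cdot|u)u,\quad w=\mathsf Hu=\mathsf K^21+\bar bu,\quad J=(u|w).\tag{3}$$

Let $Bf=-i\Pi((\bar Ju+J\bar u)f)$, and let $U(t)$ be the unitary solution of $U'=BU$, $U(0)=I$. The Lax pair of [T1] gives $\mathsf K(t)=U(t)\mathsf K(0)U(t)^*$, so $\Sigma$ is constant. Moreover,

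$$u'=Bu-iJw,\qquad w'=Bw+i\bar J(\mathsf K^2+2Q)u.\tag{4}$$

The first equation is (1). The second follows by differentiating $w=\mathsf K^21+\bar bu$, using $B1=-i(\bar Ju+J\bar b)$ and $ib'=2JQ+\bar Jb^2$.

Write $\mu=\lambda+2Q$ and

$$A(t,\lambda)=\begin{pmatrix}0&-iJ(t)\\ i\mu\bar J(t)&0\end{pmatrix}.$$

Fix $\kappa=\sigma^2\in\Sigma$ with $\sigma>0$. Let $F=\ker(\mathsf K^2-\kappa)$ and $m=\dim F$. Let $F^\circ=F\cap\{u,1\}^\perp$, which equals $F\cap\{u,w\}^\perp$ by (3).

**Lemma 4.** *The space $F^\circ$ has codimension one in $F$, and $F\ominus F^\circ$ is spanned by a unit vector $e(t)=U(t)e(0)$. Furthermore:*

1. *The vector $\psi=(p,v)^T$, where $p=(u|e)$ and $v=(w|e)$, is nonzero and solves $\psi'=A(t,\kappa)\psi$. Also $\ell_\kappa=(\kappa+2Q)|p|^2-|v|^2$.*
2. *$P_\kappa\mathsf He=Ge$, where $G=(\mathsf He|e)$. If $p\ne0$, then $\ker(\mathsf H^2-\kappa)=F^\circ$.*
3. *There are rational functions $\chi_1,\dots,\chi_m$, independent of $t$ and without poles in $\overline{\mathbb D}$, such that $(\chi_je(t))_j$ is an orthonormal basis of $F(t)$.*
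4. *$\mathsf Ke=\sigma\Psi e$, where $\Psi$ is a finite Blaschke product independent of $t$.*

*Proof.* By (3), $\mathsf H^2=\kappa$ on $F\cap u^\perp$, and $\mathsf HF^\circ\subset F^\circ$. Hence $\kappa S^*f=\mathsf K\mathsf Hf\in F$ for $f\in F^\circ$. If $F^\circ=F$, all Taylor coefficients of every $f\in F$ would vanish. So $F^\circ\ne F$.

If $P_\kappa u=0$, the codimension is therefore one. If $P_\kappa u\ne0$, then $(\mathsf H^2-\kappa)P_\kappa u=\|P_\kappa u\|^2u$ shows that $\ker(\mathsf H^2-\kappa)\perp u$. This kernel is $\mathsf H$-invariant, so it is also orthogonal to $w$. Thus $F\cap u^\perp=\ker(\mathsf H^2-\kappa)=F^\circ$, and the codimension is again one. For $f\in F^\circ$ we have $(\mathsf He|f)=(\mathsf Hf|e)=0$, which gives assertion 2.

For $f=U(t)f_0$ with $f_0\in F(0)$, (4) shows that $((u|f),(w|f))^T$ solves $x'=A(t,\kappa)x$. Hence $U(t)F^\circ(0)=F^\circ(t)$, and assertion 1 follows.

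Impose on $g\in F$, successively, the conditions $S^{*j}g\in F^\circ$ for $0\le j\le m-2$. Each is a single linear condition, so some $g\ne0$ satisfies all of them. Then $g=z^{m-1}\phi$, and

$$F=\operatorname{span}(\phi,\dots,z^{m-1}\phi),\qquad F^\circ=\operatorname{span}(z\phi,\dots,z^{m-1}\phi).$$

Since $B=S^*BS$, we have $S^*Bf=BS^*f$ when $f\perp1$. So $S^*U=US^*$ on $F^\circ(0)$, and $U(z^j\phi)=z^jU\phi$ for $j<m$. In particular $e(t)=D\cdot U(t)\phi$ for a fixed polynomial $D$, with $D(0)\neq0$.

If $D=(1-\zeta z)D_1$, the orthogonality $e\perp zD_1\phi$ gives $\|D_1\phi\|^2=1+|\zeta|^2\|D_1\phi\|^2$, so $|\zeta|<1$. Hence $D$ has no zero in $\overline{\mathbb D}$. This proves assertion 3. It also gives $\mathsf Ke=\sigma\Psi e$ with a fixed rational $\Psi$ without poles in $\overline{\mathbb D}$. Finally, for $n\ge0$,

$$(\mathsf Ke|z^n\mathsf Ke)=(\mathsf K(z^ne)|\mathsf Ke)=\kappa(e|z^ne).$$

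Thus $|\mathsf Ke|=\sigma|e|$, and $|\Psi|=1$ on the circle. ∎

## 3. The spectral curve

With $R=(\lambda-\mathsf K^2)^{-1}$, set

$$a=(Ru|u),\quad d=(Rw|w),\quad \xi=(Ru|w),\quad \xi^\sharp=(Rw|u),\quad Z=\mu a-Q+d .$$

Then $\ell=\mu a-Q-d$. By (4),

$$a'=i\bar J\xi-iJ\xi^\sharp,\qquad d'=\mu a',\qquad \xi'=-iJZ,\qquad (\xi^\sharp)'=i\bar JZ .$$

So $\ell$ is conserved, and

$$L'=[A,L],\qquad L=\begin{pmatrix}Z&-2\xi\\2\mu\xi^\sharp&-Z\end{pmatrix}.\tag{5}$$

Let $R_H=(\lambda-\mathsf H^2)^{-1}$. The rank-one resolvent formula gives

$$h:=1+(R_Hu|u)=\frac1{1-a},\qquad \eta:=(R_Hu|w)=h\xi,\qquad \eta^\sharp:=(R_Hw|u)=h\xi^\sharp,$$

and $(R_Hw|w)=d+h\xi\xi^\sharp$. Since $w=\mathsf Hu$, we also have $(R_Hw|w)=\lambda(h-1)-Q$. Comparing the two expressions yields $\xi\xi^\sharp=\mu a^2-(2Q+\ell)a+\ell$. Substitution then gives

$$\Delta=Z^2-4\mu\xi\xi^\sharp=T^2-4\lambda\mu,\qquad T:=\ell-2\lambda-2Q=\frac{\eta\eta^\sharp-\mu}{h}-\lambda h.\tag{6}$$

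Thus $L^2=\Delta I$. At infinity $\Delta=-4|J|^2/\lambda+O(\lambda^{-2})$, so the closed set $E$ is bounded above and $\Omega$ is connected. Also $\Delta>0$ on $(-\infty,0)$. To see this, use $T^2-4\lambda\mu$ when $\mu>0$, and $Z^2-4\mu|\xi|^2$ with $Z<0$ when $\mu\le0$.

**Lemma 5.** *All zeros of $\Delta$ are real.*

*Proof.* Suppose $\Delta(\lambda)=0$ with $\lambda\notin\mathbb R$. Choose $\sigma,\Lambda$ with $\sigma^2=\lambda$, $\operatorname{Im}\sigma>0$, $\Lambda^2=\mu$ and $T=2\sigma\Lambda$. By (6), $\eta\eta^\sharp=(\Lambda+\sigma h)^2$.

Let $\mathcal C$ be conjugation of Fourier coefficients. The operator $\mathbf H(f,g)=(\mathsf H\mathcal Cg,\mathcal C\mathsf Hf)$ is linear and self-adjoint on $L^2_+\oplus L^2_+$. The compression of $(\sigma-\mathbf H)^{-1}=(\sigma+\mathbf H)(\lambda-\mathbf H^2)^{-1}$ to the span of $(u,0)$ and $(0,\mathcal Cu)$ has matrix

$$\frac1Q\begin{pmatrix}\sigma(h-1)&\eta^\sharp\\ \eta&\sigma(h-1)\end{pmatrix}.$$

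This matrix has the eigenvalue $g=-(\Lambda+\sigma)/Q$. So $g=((\sigma-\mathbf H)^{-1}x|x)$ for a unit vector $x$, and

$$-\operatorname{Im}g=\operatorname{Im}\sigma\,\|(\sigma-\mathbf H)^{-1}x\|^2 .$$

It follows that $\operatorname{Im}g<0$ and, by Cauchy–Schwarz, that $\operatorname{Im}(1/g)\ge\operatorname{Im}\sigma$. The first inequality says $\operatorname{Im}(\Lambda+\sigma)>0$. Since $\Lambda^2-\sigma^2=2Q$, we have $1/g=(\sigma-\Lambda)/2$, so the second says $\operatorname{Im}(\Lambda+\sigma)\le0$. This is a contradiction. ∎

**Lemma 6.** *If $\kappa$ is resonant, then $\Delta(\kappa)<0$. Hence $\kappa\in\Omega$.*

*Proof.* Let $\sigma=\sqrt\kappa$ and $\Lambda=\sqrt{\kappa+2Q}$. We have $|v|=\Lambda|p|\ne0$. At a fixed time, choose the phase of $e$ so that $v=\Lambda\bar p$.

For real $\lambda=\kappa+\varepsilon$, (3) gives $\bar pR_Hu=\varepsilon R_He-e$. By Lemma 4(2), $R_He$ stays bounded as $\varepsilon\to0$. So $R_Hu=-e/\bar p+O(\varepsilon)$, and

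$$h=\frac{\varepsilon}{\bar p}(e|R_Hu)=-\frac\varepsilon{|p|^2}+O(\varepsilon^2),$$

$$\eta=\frac{\varepsilon(e|\mathsf HR_Hu)-\bar v}{\bar p}=-\frac p{\bar p}\Big(\Lambda+\frac{\varepsilon\bar G}{|p|^2}\Big)+O(\varepsilon^2).$$

Since $\eta^\sharp=\bar\eta$ for real $\lambda$, (6) gives $T(\kappa)=|p|^2-2\Lambda\operatorname{Re}G$.

Put $f_\pm=\mathsf He\pm\sigma e$. Then $\|f_\pm\|^2=2\kappa+|p|^2\pm2\sigma\operatorname{Re}G$ and $(f_\pm|u)=(\Lambda\pm\sigma)\bar p$. Using $\|f_\pm\|^2\ge|(f_\pm|u)|^2/Q$, we obtain

$$\frac\sigma\Lambda\big(2\sigma\Lambda\mp T(\kappa)\big)=\|f_\pm\|^2-\frac{\Lambda\pm\sigma}\Lambda|p|^2\ge(\Lambda\pm\sigma)|p|^2\Big(\frac2{\Lambda\mp\sigma}-\frac1\Lambda\Big)>0 .$$

Hence $|T(\kappa)|<2\sigma\Lambda$, which means $\Delta(\kappa)<0$. ∎

## 4. The Lyapunov exponent

By Lemma 5, $-\Delta$ has a holomorphic square root in the upper half-plane. It is real on $\Omega\cap\mathbb R$, so it extends to $\Omega$ by reflection. Choose its sign so that $\sqrt{-\Delta}\sim2|J|/\sqrt\lambda$ at infinity, and put $y=-i\sqrt{-\Delta}$.

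For Theorem 3 we need a uniform statement. Keep $Q,|J|,\Sigma,\Delta$ fixed, and fix a constant $C_0$. Call a pair $(J(t),L(t,\lambda))$, $t\in\mathbb R$, *admissible* if:

- $J(t)$ is continuous and has the given modulus;
- (5) holds, and $L^2=\Delta I$;
- $Z,\xi,\xi^\sharp$ are the sums over $\kappa\in\Sigma$ of $Z_\kappa/(\lambda-\kappa)$, $\xi_\kappa/(\lambda-\kappa)$, $\bar\xi_\kappa/(\lambda-\kappa)$, where $Z_\kappa\in\mathbb R$, $\sum\xi_\kappa=J$ and $\sum(|Z_\kappa|+|\xi_\kappa|)\le C_0$.

Our solution gives an admissible pair, with $Z_\kappa=(\kappa+2Q)\|P_\kappa u\|^2+\|P_\kappa w\|^2$ and $\xi_\kappa=(P_\kappa u|w)$. Here $C_0$ depends only on bounds for $Q$ and $\|\mathsf K\|$.

Let $\Phi'=A\Phi$, $\Phi(0,\lambda)=I$, and put $\pi_\pm=\frac12(I\pm L/y)$. Then $\Phi$ is entire in $\lambda$, $\det\Phi=1$, and $\Phi(t)\pi_\pm(0)=\pi_\pm(t)\Phi(t)$.

**Proposition 7.** *The function $\gamma$ exists, is unique and is positive on $\Omega$. It tends to $0$ at every point of $E$ outside the countable set $\mathcal N=\Sigma\cup\{-2Q\}\cup\Delta^{-1}(0)$, and*

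$$|J|\operatorname{Re}\sqrt{\lambda-\max E}\le\gamma(\lambda)\le|J|\operatorname{Re}\sqrt\lambda.\tag{7}$$

*As $|t|\to\infty$,*

$$g_t^\pm(\lambda):=t^{-1}\log\|\Phi(t,\lambda)\pi_\pm(0,\lambda)\|\longrightarrow\pm\gamma(\lambda),$$

*locally uniformly on $\Omega\setminus\Sigma$ and uniformly over admissible pairs.*

*Proof.* We use the extended maximum principle [R, Theorem 3.6.9]. On a domain with nonpolar boundary, a harmonic function is $\le0$ if it is bounded above and has $\limsup\le0$ at all but countably many boundary points. This gives uniqueness. Once existence is known, it also gives $\gamma\ge0$, hence $\gamma>0$, and (7).

Take any sequence of admissible pairs and times with $|t|\to\infty$. It suffices to extract a subsequence along which $g^\pm_t\to\pm g$, where $g$ has the defining properties of $\gamma$ and tends to $0$ on $E\setminus\mathcal N$.

*Harmonicity.* On compact subsets of $\Omega\setminus\Sigma$, the projections $\pi_\pm(t)$ are uniformly bounded. The angle between their ranges is therefore bounded below. Since $\det\Phi=1$, we get $g_t^++g_t^-=O(1/|t|)$.

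Both functions $tg_t^\pm$ are subharmonic. Hence on any closed disc in $\Omega\setminus\Sigma$, $g^+_t$ differs from its Poisson integral by $O(1/|t|)$. Also $|g_t^\pm|\le|J|(1+|\mu|)+O(1/|t|)$. A subsequence of $g_t^+$ thus converges locally uniformly to a harmonic function $g$ with $|g|\le|J|(1+|\mu|)$. The isolated points $\Sigma\cap\Omega$ are removable singularities of $g$.

*Boundary values.* Let $\lambda\in E\setminus\mathcal N$, so that $\Delta(\lambda)>0$. Put $\mathcal D=\operatorname{diag}(\mu,-1)$. The matrix $\mathcal DA$ is anti-Hermitian. So $(\mathcal Dx|x)$ and $(\mathcal DLx|x)$ are constant along solutions of $x'=Ax$.

If $\mu<0$, the first form is definite. If $\mu>0$, the matrix $\mathcal DL$ is Hermitian and bounded, with determinant $\mu\Delta>0$, so the second form is uniformly definite. In both cases $\Phi(t,\lambda)$ and its inverse are uniformly bounded.

Now take a small disc centred at a point of $E\setminus\mathcal N$, and continue $y$ from either half-disc to the whole disc. By the previous step, the restriction of $g$ to that half-disc extends harmonically to the disc. The extension vanishes on the real diameter, because $\Phi^{\pm1}$ is bounded there.

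*Behaviour at infinity.* Let $\lambda\in\Omega$ be large, and let $x$ be a nonzero solution with $Lx=yx$. Then $x_2=(Z-y)x_1/(2\xi)$. Since $\xi=J/\lambda+O(\lambda^{-2})$ and $Z=O(1/\lambda)$,

$$\frac{x_1'}{x_1}=\frac{iJ(y-Z)}{2\xi}=|J|\sqrt\lambda+O(1)$$

uniformly. Hence $g-|J|\operatorname{Re}\sqrt\lambda$ is bounded. ∎

**Corollary 8.** *If $\kappa$ is resonant, then $|\psi(t)|=e^{-\gamma(\kappa)|t|+o(|t|)}$. If $\kappa>0$ is not resonant, then $\inf_t|\psi(t)|>0$.*

*Proof.* The second statement follows from the conservation of $\ell_\kappa\ne0$.

Let $\kappa$ be resonant. By Lemma 6, $y$ is holomorphic and nonzero near $\kappa$. Since $\ell_\kappa=0$, the residue of $L(0,\cdot)$ at $\kappa$ is $2\psi(0)\nu$, where $\nu$ is the nonzero row $((\kappa+2Q)\bar p(0),-\bar v(0))$. Therefore

$$\frac1{2\pi i}\oint_{|\lambda-\kappa|=\varepsilon}\Phi(t,\lambda)\pi_\pm(0,\lambda)\,d\lambda=\pm\frac{\psi(t)\,\nu}{y(\kappa)}.$$

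Use $\pi_-$ for $t>0$ and $\pi_+$ for $t<0$. Proposition 7, with $\varepsilon$ arbitrarily small, gives the upper bound on $|\psi|$.

The maximum principle on the same discs gives $\|\Phi(t,\kappa)\|\le e^{\gamma(\kappa)|t|+o(|t|)}$. Since $\|\Phi^{-1}\|=\|\Phi\|$, the lower bound follows. ∎

## 5. Proof of Theorem 1

For $\kappa\in\Sigma\setminus\{0\}$, let $R_\kappa=(\kappa-\mathsf K^2)^{-1}(I-P_\kappa)$ be the reduced resolvent.

**Lemma 9.** *For $0<\theta<1/2$, the operators $P_\kappa$ and $R_\kappa$ are bounded on $H^\theta_+$ uniformly in $t$, and $w(t)$ is bounded in $H^\theta$. Moreover, in Hilbert–Schmidt norm,*

$$\|\Pi_{\ge N}P_\kappa\|_{HS}\le C_{\kappa,\theta}\,N^{-\theta}|\psi(t)|^{-1}.\tag{8}$$

*Proof.* The squared Hilbert–Schmidt norm of $\mathsf K$ on $H^\theta_+$ is

$$\sum_{j,k\ge0}\Big(\frac{1+j}{1+k}\Big)^{2\theta}|\hat u(j+k+1)|^2\le C_\theta M .$$

So $\mathsf K^2$ has uniformly bounded trace norm on $H^\theta_+$, and (3) bounds $w$.

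The determinant $\det(I-\mathsf K^2/\lambda)$ is the same on $H^\theta_+$ as on $L^2_+$, because the finite sections are diagonally conjugate. It is therefore independent of $t$. For trace class $V$ one has $\|(I-V)^{-1}\|\,|\det(I-V)|\le e^{\|V\|_1}$ [GK, Theorem V.5.1]. This bounds $(\lambda-\mathsf K^2)^{-1}$ on $H^\theta_+$, uniformly in $t$ and in $\lambda$ on a small circle around $\kappa$. Cauchy's formula then bounds $P_\kappa$ and $R_\kappa$.

Since $P_\kappa u=pe$ and $P_\kappa w=ve$, we obtain $|\psi|\,\|e\|_{H^\theta}\le C$. Now (8) follows from Lemma 4(3). ∎

We shall use the identity

$$\sum_{n>N}(n-N)|\hat u(n)|^2=\|\Pi_{\ge N}\mathsf K\|^2_{HS}=\sum_{\kappa>0}\kappa\,\|\Pi_{\ge N}P_\kappa\|_{HS}^2 .\tag{9}$$

The terms on the right are dominated by the summable, time-independent sequence $\kappa\operatorname{rank}P_\kappa$.

**Upper bound.** Let $\beta'>\beta>2\Gamma$, and choose $\theta<1/2$ with $\beta\theta>\Gamma$. Apply (9) with $N=\lfloor e^{\beta|t|}/2\rfloor$. By (8), Corollary 8 and dominated convergence,

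$$\sum_{n>e^{\beta|t|}}n|\hat u(t,n)|^2\longrightarrow0 .\tag{10}$$

Write $u_n=\hat u(t,n)$ and $Y=\sum n^{2s}|u_n|^2$. By (1),

$$Y'=2\operatorname{Im}\Big(\bar J\sum_{j,k\ge1}\big((j+k)^{2s}-j^{2s}-k^{2s}\big)u_ju_k\bar u_{j+k}\Big).$$

For $j\le k$, the coefficient is $O\big(\frac jk\,k^s(j+k)^s\big)$. The arithmetic–geometric mean inequality therefore gives

$$|Y'|\le C\sum_{n\ge1}\alpha_nn^{2s}|u_n|^2,\qquad \alpha_n=\frac1n\sum_{j\le n}j|u_j| .$$

By Cauchy–Schwarz, $\alpha_n\le\sqrt M$, and for every $N$,

$$\alpha_n\le\frac Nn\sqrt M+\Big(\sum_{j>N}j|u_j|^2\Big)^{1/2}.$$

By (10), $\alpha_n\to0$ uniformly for $n>e^{\beta'|t|}$. Hence $|Y'|\le o(1)Y+Ce^{(2s-1)\beta'|t|}$. Gronwall's lemma gives $Y\le Ce^{(2s-1)\beta'|t|}$. Letting $\beta'\downarrow2\Gamma$ proves the upper bound.

**Lower bound.** If $\Gamma=0$, use $\|u\|_{H^s}\ge\sqrt Q$. Otherwise fix a resonant $\kappa=\sigma^2$ and $\theta\in(0,1/2)$.

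By (3), $(\kappa-\mathsf K^2)\mathsf He=vu-pw$. Lemmas 4 and 9 then give

$$\mathsf He=Ge+r,\qquad r=R_\kappa(vu-pw),\qquad\|r\|_{H^\theta}\le C|\psi| .$$

Since $|G|^2+\|r\|^2=\kappa+|p|^2$, we have $|G|\ge\sigma-C|\psi|^2$. On the other hand, $\mathsf He=p+\sigma z\Psi e$. Therefore

$$(G-\sigma z\Psi)\,e=p-r .$$

Take $N=\lfloor c|\psi|^{-1/(1-\theta)}\rfloor$ and $\varrho=1-1/N$, with $c>0$ to be fixed. As $|t|\to\infty$ we have $N\to\infty$ and $N|\psi|^2\to0$. So eventually $|G|-\sigma\varrho\ge\sigma/(2N)$.

Let $f(z)=(G-\sigma\varrho z\Psi(\varrho z))^{-1}$. Then $\|f\|_{L^\infty}\le CN$. Littlewood's subordination principle gives $\|f\|^2\le(|G|^2-\kappa\varrho^2)^{-1}\le CN$. Hence $\|f\|_{L^{1/\theta}}\le CN^{1-\theta}$. By Hölder's inequality and the embedding $H^\theta\subset L^{2/(1-2\theta)}$,

$$\|(I-\Pi_{\ge N})e\|\le3\|e(\varrho\,\cdot)\|\le C|\psi|N^{1-\theta}\le Cc^{1-\theta}.$$

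For small $c$ this gives $\|\Pi_{\ge N}e\|^2\ge1/2$. By (9), $\|u\|_{H^s}^2\ge\kappa N^{2s-1}/2$. Corollary 8 yields

$$\liminf_{|t|\to\infty}\frac{\log\|u(t)\|_{H^s}}{|t|}\ge\frac{(2s-1)\gamma(\kappa)}{2(1-\theta)} .$$

Let $\theta\uparrow1/2$ and take the supremum over $\kappa$. The inequality $\Gamma\le|J|\|\mathsf K\|$ follows from (7).

**Compactness.** If $u_0$ is not resonant, the right side of (9) tends to $0$ as $N\to\infty$, uniformly in $t$. So the orbit is precompact in $H^{1/2}$.

Suppose also that $u_0$ is rational, say $u_0\in\mathcal L(n)=\{\operatorname{rank}\mathsf K=n\}$. The eigenvalues of $\mathsf K^2$, counted with multiplicity, are constant on the closure of the orbit. This closure therefore lies in $\mathcal L(n)$.

By Kronecker's theorem (see [T1, §2.3]), $\mathcal L(n)$ consists of the irreducible fractions $A_1/A_2$ with $\max(\deg A_1,\deg A_2)=n$, $A_2(0)=1$, and $A_2$ zero-free in $\overline{\mathbb D}$. If a sequence in $\mathcal L(n)$ converges in $L^2$ to a point of $\mathcal L(n)$, the pairs $(A_1,A_2)$ are bounded. They converge, by uniqueness of the representation of the limit. So the $L^2$, $C^\infty$ and manifold topologies agree on $\mathcal L(n)$, and the orbit is precompact in $C^\infty$. ∎

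## 6. Proof of Theorem 2

**(a)** The polynomials $u$ of some exact degree $n\ge1$ with $J\neq0$ are dense in $X$. Fix one, and set

$$u_{\varepsilon,c}=u+\varepsilon z^{2n+1}\big(\tfrac32+cz+z^2\big),\qquad \varepsilon>0,\quad c\in\mathbb C,\quad |c|\le c_0 .$$

By Theorem 1, it suffices to find, for each small $\varepsilon$, a value of $c$ for which $u_{\varepsilon,c}$ is resonant.

Split the indices into those $<n$ and those $\ge n$. The matrix of $\mathsf K^2$ is $\mathcal G\mathcal G^*$, where

$$\mathcal G=\big(\hat u_{\varepsilon,c}(j+k+1)\big)=\begin{pmatrix}V&\varepsilon W\\ \varepsilon W^T&\varepsilon N_c\end{pmatrix},\qquad N_c=\begin{pmatrix}3/2&c&1\\c&1&0\\1&0&0\end{pmatrix}\oplus0 .$$

Here $V$ and $W$ do not depend on $\varepsilon$, and $V$ is invertible because $\hat u(n)\neq0$.

Consider $\varepsilon^{-2}\mathcal G\mathcal G^*-\zeta$. Its upper left block has inverse $\varepsilon^2(VV^*)^{-1}+O(\varepsilon^4)$, and its upper right block is $\varepsilon^{-1}V\bar W+O(1)$. The Schur complement is therefore $N_cN_c^*-\zeta+O(\varepsilon)$. For small $c_0$, uniformly in $|c|\le c_0$ and $|\zeta-1|=1/2$,

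$$(\varepsilon^{-2}\mathcal G\mathcal G^*-\zeta)^{-1}\longrightarrow0\oplus(N_cN_c^*-\zeta)^{-1}\qquad(\varepsilon\to0).\tag{11}$$

Indeed, the nonzero eigenvalues of $N_0^2$ are $4$, $1$ and $1/4$.

The eigenvalue $1$ is simple, with eigenvector $z$. On $\operatorname{span}(1,z^2)$ we have $I-N_0^2=-\frac32N_0$. First-order perturbation theory gives the corresponding unit eigenvector of $N_cN_c^*$:

$$f_c=z-\tfrac23(\bar c+cz^2)+O(|c|^2).$$

By (11), $\mathsf K^2$ has a simple eigenvalue $\kappa\asymp\varepsilon^2$ with a unit eigenvector $e$, both continuous in $c$, and $e\to z^nf_c$ uniformly as $\varepsilon\to0$. Thus

$$p=(u_{\varepsilon,c}|e)\longrightarrow\hat u(n)\overline{f_c(0)}=-\tfrac23\hat u(n)\,c+O(|c|^2).$$

Fix $c_0$ small, and then take $\varepsilon$ small. On $|c|=c_0$, the function $p$ is bounded away from zero and has winding number one. So $p$ vanishes somewhere in the disc, and there $\ell_\kappa=-|v|^2<0$.

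On $|c|=c_0$ we have $v=\kappa(1|e)+\bar bp=\bar bp+O(\varepsilon^2)$. Hence $\ell_\kappa=(2Q-|b|^2)|p|^2+O(\varepsilon^2)>0$ there. By continuity, $\ell_\kappa$ vanishes for some $c$.

**(b)** *Nonresonance is generic.* Replace $u$ by $u+\zeta$, where $\zeta\in\mathbb C$. This changes neither $\mathsf K$ nor $F^\circ$. With $q=(1|e)$, it changes $p$ to $p+\zeta q$, and $(p,q)\ne(0,0)$. Consequently

$$\ell_\kappa(u+\zeta)=(\kappa+2\|u+\zeta\|^2)\,|p+\zeta q|^2-|\kappa q+(\bar b+\bar\zeta)(p+\zeta q)|^2 .$$

This polynomial in $\zeta,\bar\zeta$ is positive for large $|\zeta|$. Likewise, $J(u+\zeta)$ is a nonzero polynomial. So for every $u\in X$ and almost every $\zeta$, the datum $u+\zeta$ is nonresonant with $J\ne0$.

For each $j$, the data having a resonant $\kappa$ with $\operatorname{dist}(\kappa,\Sigma\setminus\{\kappa\})\ge1/j$ form a closed set, by continuity of isolated spectral projectors. Hence the nonresonant data with $J\ne0$ form a dense $G_\delta$ set $\mathcal O$. On $\mathcal O$, Theorem 1 gives subexponential growth.

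*Recurrent data are dense.* The set $\mathcal L(n)$ is an invariant complex submanifold of $L^2_+$, hence symplectic. The flow on it is Hamiltonian and preserves the Liouville measure. By the preceding argument, Fubini's theorem and Theorem 1, almost every orbit is precompact in $\mathcal L(n)$.

For a compact set $\mathcal K\subset\mathcal L(n)$, the points whose whole orbit stays in $\mathcal K$ form a compact invariant set of finite measure. Apply Poincaré's recurrence theorem to these sets, for an exhaustion of $\mathcal L(n)$. It follows that almost every point of $\mathcal L(n)$ is recurrent in $C^\infty$, in both time directions. Such points are dense in $X$ as $n$ varies.

*Conclusion.* The flow maps are continuous on $X$, because (1) is a smooth ODE on each $H^s_+$ with $s>1/2$. For large $j$ and each sign, the sets

$$\{u_0:\ \exists t,\ \pm t>j,\ \|u(t)\|_{H^{1/2+1/j}}>j\varphi(|t|)\},$$

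$$\{u_0:\ \exists t,\ \pm t>j,\ \operatorname{dist}_X(u(t),u_0)<1/j\}$$

are therefore open. The first is dense by (a), and the second by recurrence. Intersect all these sets with $\mathcal O$ and apply Baire's theorem. ∎

## 7. Proof of Theorem 3

We use a special case of the inverse spectral theorem of Gérard and Grellier ([GG, Theorem 1.0.3 and Propositions 3.2.1, 3.5.1], recalled in [T2, §2]).

Let $\rho_k>\sigma_k>\dots>\rho_0>\sigma_0=0$, and let $m_j\ge1$ be integers. For $|z|<1$ the matrix

$$\mathscr M(z)=\Big(\frac{\rho_i-\sigma_jz^{m_j}}{\rho_i^2-\sigma_j^2}\Big)_{0\le i,j\le k}$$

is invertible. The sum $u^k(z)$ of the entries of $\mathscr M(z)^{-1}$ is a rational function in $C^\infty_+$, with $\|\mathsf H\|=\rho_k$ and $Q=\sum_j(\rho_j^2-\sigma_j^2)$. The positive eigenvalues of $\mathsf K^2$ are $\sigma_j^2$, $j\geq1$, with multiplicities $m_j$. For $\kappa=\sigma_k^2>0$,

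$$\mathsf KP_\kappa u^k=\sigma_kz^{m_k-1}P_\kappa u^k,\qquad \|P_\kappa u^k\|^2=(\rho_k^2-\kappa)\prod_{j<k}\frac{\kappa-\rho_j^2}{\kappa-\sigma_j^2}.\tag{12}$$

Take $\rho_0=1$. For $j\ge1$ take

$$\sigma_j^2=6-1/j,\qquad \rho_j^2=\sigma_j^2+\delta_j<\sigma_{j+1}^2,\qquad m_j=\lceil\delta_j^{-(1-2s)}\rceil .$$

By Nehari's theorem, $\|u^k\|_{BMO}=\rho_k<3$. We choose the $\delta_j>0$ inductively, maintaining the property

$$(\ast)_k\qquad\text{for }u^k:\quad J\ne0,\quad[\sigma_{k+1}^2,6]\subset\Omega,\quad\gamma>1\text{ on }[\sigma_{k+1}^2,6].$$

It holds for $u^0=1$, where $\gamma=\operatorname{Re}\sqrt{\lambda-1/4}$.

Assume $(\ast)_{k-1}$. Write $u=u^{k-1}$, $\tilde u=u^k$, $\delta=\delta_k$, $m=m_k$ and $\kappa=\sigma_k^2$. Tildes denote objects attached to $\tilde u$. The finite set $\tilde\Sigma=\Sigma\cup\{\kappa\}$ does not depend on $\delta$. Constants below may depend on $k$, but not on $\delta$.

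**Step 1: the perturbation is small.** Fix $\varrho<1$ with $\sum|\hat u(n)|\varrho^{-n}<\infty$. On $|z|=\varrho$, the new diagonal entry of $\mathscr M$ has modulus at least $c/\delta$, and the other new entries are bounded. Block inversion gives $\tilde u-u=O(\delta)$ on this circle. Hence $(\tilde u-u|u)=O(\delta)$.

Since $\tilde Q=Q+\delta$, we get $\|\tilde u-u\|^2=O(\delta)$. Also $\|\tilde u\|^2_{H^{1/2}}=\tilde Q+\operatorname{Tr}\tilde{\mathsf K}^2=O(m)$. By interpolation,

$$\|\tilde u-u\|_{H^s}^2\le C\delta^{1-2s}m^{2s}\le C\delta^{(1-2s)^2}\longrightarrow0\qquad(\delta\to0).$$

**Step 2: $(\ast)_k$ holds for small $\delta$.** By the $BMO$ bound, $\tilde u\to u$ in every $L^q$ with $q<\infty$. The spectral projectors are fixed polynomials in $\mathsf K^2$, and $\Pi$ is bounded on $L^q$ for $1<q<\infty$. So $\tilde J\to J$, the residues of $\tilde\ell$ converge to those of $\ell$, and $\tilde\Delta\to\Delta$ locally uniformly off $\tilde\Sigma$. The expansion of $\tilde\Delta$ at infinity bounds $\max\tilde E$ uniformly.

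By (7), the functions $\tilde\gamma-|\tilde J|\operatorname{Re}\sqrt\lambda$ are uniformly bounded. Any subsequential limit of $\tilde\gamma$ is harmonic on $\Omega\setminus\tilde\Sigma$ and extends to $\Omega$. Near a point of $E\setminus\mathcal N$, the functions $\tilde\gamma$ vanish on a fixed interval. By reflection, so does their limit. Uniqueness in Proposition 7 gives $\tilde\gamma\to\gamma$ locally uniformly on $\Omega\setminus\tilde\Sigma$. This proves $(\ast)_k$.

**Step 3: the new component grows.** Let $e$ and $\psi$ be attached to $\tilde u(t)$ and $\kappa$. Choose $C_0$ large enough for all data with $\|\mathsf H\|\le3$.

For the old datum $u$, we have $\kappa\in\Omega\setminus\Sigma$ and $\gamma(\kappa)>1$. Decompose $x\in\mathbb C^2$ as $\pi_+x+\pi_-x$. Since the projections are uniformly bounded, Proposition 7 gives $\tau>0$ such that every pair admissible for $u$ satisfies

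$$\max_\pm|\Phi(\pm\tau,\kappa)x|\ge2e^\tau|x|\qquad(x\in\mathbb C^2).\tag{13}$$

We claim that there is $\varepsilon>0$ such that, for $\delta<\varepsilon$ and all $t$,

$$|\psi(t)|<\varepsilon\quad\Longrightarrow\quad\max_\pm|\psi(t\pm\tau)|\ge e^\tau|\psi(t)| .\tag{14}$$

Otherwise there are counterexamples with $\delta\to0$ at times $t_n$, with $\psi(t_n)\to0$. Translate $t_n$ to $0$. The finitely many residues of $\tilde Z$ and $\tilde\xi$ are uniformly bounded, and so are their time derivatives, by (4). Along a subsequence they converge locally uniformly in time. The residues at $\kappa$ tend to zero, because $\psi$ solves a linear equation with bounded coefficients. The limit is thus a pair admissible for $u$. The propagators converge as well, which contradicts (13). This proves (14).

By (12), $|\psi(0)|\ge c\sqrt\delta$. Iterate (14). Once $|\psi|$ has increased over a step in one time direction, (14) forces it to keep increasing in that direction until it reaches $\varepsilon$. Hence $|\psi(t_*)|\ge\varepsilon$ for some $t_*$ with $|t_*|\le\frac12\log(1/\delta)+C$.

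**Step 4: mass appears at frequencies $\ge m$.** Put $q=(1|e)$. For the solution $\tilde u$, dropping tildes from $J$ and $b$,

$$q'=i\bar Jp+iJ\bar bq,\qquad v=\kappa q+\bar bp .$$

So $|q|+|q'|\ge c\varepsilon$ at $t_*$. Also $q''$ is bounded independently of $\delta$, since $J'$, $b'$, $p'$ and $q'$ are. By Taylor's formula, there is $t_k$ with $|t_k-t_*|\le1$ and $|q(t_k)|\ge\varepsilon'$, where $\varepsilon'>0$ is independent of $\delta$.

By (12) and Lemma 4(4), $\tilde{\mathsf K}e=\sigma_kz^{m-1}e$ at all times. Hence

$$\sigma_k|q|=|(\tilde{\mathsf K}e|z^{m-1})|=|(\tilde u|z^me)|\le\|\Pi_{\ge m}\tilde u\| .$$

For all sufficiently small $\delta_k$, we conclude that

$$\|\Pi_{\ge m_k}u^k(t_k)\|\ge2m_k^{-1/k},\qquad m_k\ge e^{(1-2s)|t_k|}.\tag{15}$$

**Step 5: the limit.** By Step 1, we may choose $\delta_k\to0$ so fast that $u^k$ converges in $H^s$. The limit $u_0$ has $BMO$ norm at most $3$. Let $u(t)$ now denote its solution. By (2), we may also arrange that $\|u(t_k)-u^k(t_k)\|\le m_k^{-1/k}$ for every $k$; this imposes finitely many conditions on each later $\delta_j$. By (15), for $0<s'\le s$,

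$$\|u(t_k)\|_{H^{s'}}\ge m_k^{\,s'-1/k}.$$

The right side tends to infinity. Since $u\in C(\mathbb R,H^s)$, this forces $|t_k|\to\infty$. The second inequality in (15) now gives the rate $(1-2s)s'$ along the sequence $t_k$.

Finally, $u_0$ has real Fourier coefficients. By uniqueness $u(-t)=\mathcal Cu(t)$, so the growth occurs in both time directions. ∎
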